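# Tracy–Widom Law for Rearranged Sample Covariance Matrices and Testing Kronecker Product Structure in High Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariance matrix of matrix-variate data is a Kronecker product exactly when its rearrangement has rank one. We determine the null distribution of the second and subsequent singular values of the rearranged sample covariance matrix, for $T$ Gaussian $p\times q$ observations with $p\asymp q$ and general row and column covariance matrices. Under a standard edge regularity condition, these singular values converge jointly to the Tracy–Widom law on the scale $p^{-4/3}$ whenever $T/p^{2/3}\to\infty$. The centering is explicit and contains a correction of order $1/T$. We also prove that the condition on $T$ is necessary, so the critical sample size is the cube root of the dimension $pq$. As an application, we obtain a test of Kronecker structure with universal critical values, whose asymptotic size is correct uniformly over all positive definite factors.

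## 1. Introduction

The covariance matrix of a $p\times q$ random matrix $Y$ has about $p^2q^2/2$ free entries, far more than a typical sample can determine. The usual remedy is to assume
$$
\Sigma=\operatorname{cov}\{\operatorname{Vec}(Y)\}=\Sigma_V\otimes\Sigma_U, \tag{1}
$$
where $\Sigma_U$ is $p\times p$ and $\Sigma_V$ is $q\times q$. Van Loan and Pitsianis (1993) observed that (1) is a rank condition. Let $\mathcal R(\Sigma)$ be the $p^2\times q^2$ matrix with entry $\operatorname{cov}(Y_{ij},Y_{i'j'})$ in row $(i,i')$ and column $(j,j')$. Then (1) holds if and only if $\mathcal R(\Sigma)$ has rank one. For centered observations $Y_1,\dots,Y_T$, the sample version is
$$
\hat R=T^{-1}\sum_{t=1}^T Y_t\otimes Y_t, \tag{2}
$$
with singular values $\hat\sigma_1\ge\hat\sigma_2\ge\cdots$. Its singular value decomposition underlies Kronecker principal component analysis (Tsiligkaridis and Hero, 2013). To decide whether a second component is present, one needs the law of $\hat\sigma_2$ under (1).

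Yu, Xie and Zhou (2021) take (1) as given and test specified values of its factors. In their discussion, they suggest testing the structure itself through the spectral edge of a reshaped sample covariance matrix, and point out that the required high-dimensional limit law is missing. Their reshaped matrix is the $p\times q$ submatrix of $\hat R$ formed by the sample variances. We study all of $\hat R$, since the variances alone do not characterize (1).

Several tests of (1) are available. Guggenberger et al. (2023) use the full rearrangement in a moment-condition setting, with a chi-squared calibration justified when $(pq)^{16}=o(T^3)$. Sung and Hoff (2025) and Masak et al. (2026) test sphericity after whitening. Their tests are calibrated exactly by simulation, and their asymptotic theory concerns $T\asymp pq$. None of these papers gives the high-dimensional law of $\hat\sigma_2$.

In random matrix theory, $\hat R$ is called a realigned Wishart matrix. Aubrun and Nechita (2012) proved a quarter-circle law for its complex version. Lancien et al. (2023) found limiting spectra for related sums of tensor products, and strong convergence gives the limiting norms of such sums with a fixed number of terms (Chen et al., 2024). To our knowledge, the edge fluctuations have not been determined. The difficulty is that $\hat R$ has neither independent rows nor independent columns. Its $p^2q^2$ entries are functions of only $Tpq$ variables.

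Our first contribution is the joint Tracy–Widom law for $\hat\sigma_2,\hat\sigma_3,\dots$, with general factors and explicit centering and scaling. Our second is the exact range of sample sizes in which this law holds, namely $T\gg p^{2/3}$. This includes the case $T\asymp p\asymp q$. Our third is a test of (1) whose critical values depend on neither the dimensions nor the factors.

The proof uses high moments, following Soshnikov (1999, 2002), Okounkov (2000) and Feldheim and Sodin (2010); see also Liu and Zou (2025). Pruning trees and contracting paths is a standard device in map enumeration (Chapuy et al., 2009). The new steps are Lemmas 2 and 4, which control the higher cumulants created by the tensor structure. Both the edge shift and the threshold have analogues for sparse random matrices, with $T$ in the role of the mean degree (Lee and Schnelli, 2018; Huang et al., 2020).

Section 2 describes the test. Section 3 states the limit theorems, Section 4 treats sizes and powers, and Section 5 discusses extensions. All proofs are in the supplementary material that follows.

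## 2. Testing procedure

Let $Y_1,\dots,Y_T$ be independent centered Gaussian matrices with a common covariance matrix. Under the null hypothesis (1),
$$
Y_t=\Sigma_U^{1/2}X_t\Sigma_V^{1/2}\qquad(t=1,\dots,T), \tag{3}
$$
where the $X_t$ have independent $N(0,1)$ entries. Let $\chi_1>\chi_2>\cdots$ be the limiting edge point process of the Gaussian orthogonal ensemble, so that $\chi_1$ has the Tracy–Widom law of type one.

We remove the unknown centering and scale by taking ratios of gaps, an idea due to Onatski (2009). A small pilot sample removes any need for assumptions on the factors.

**Algorithm 1.** Fix an integer $m\ge2$ and a level $\alpha\in(0,1)$.

1. Compute the maximum likelihood estimator $\hat\Sigma_V\otimes\hat\Sigma_U$ from the first $\lceil p^{1/2}\rceil$ observations. Discard these, and replace each remaining $Y_t$ by $\hat\Sigma_U^{-1/2}Y_t\hat\Sigma_V^{-1/2}$.
2. Compute the $m+2$ largest singular values of (2) for the transformed sample, and set
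$$
\mathcal T=\max_{2\le j\le m}\frac{\hat\sigma_j^2-\hat\sigma_{j+1}^2}{\hat\sigma_{j+1}^2-\hat\sigma_{j+2}^2}.
$$
3. Reject (1) if $\mathcal T$ exceeds the $(1-\alpha)$ quantile of
$$
\mathcal T_\infty=\max_{1\le j\le m-1}\frac{\chi_j-\chi_{j+1}}{\chi_{j+1}-\chi_{j+2}}.
$$

The matrix $\hat R$ need not be stored, because it acts on $q\times q$ matrices by $B\mapsto T^{-1}\sum_tY_tBY_t'$.

## 3. Edge singular values

### 3.1. Preliminary results

Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be the eigenvalues of $\Sigma_U$ and $\Sigma_V$, and put $n=pq/2$. Let $\mathcal I=\{(i,i'):1\le i\le i'\le p\}$. For $u=(i,i')\in\mathcal I$, set $a_u=a_ia_{i'}$. Let $A_u$ be the corresponding member of the standard orthonormal basis of symmetric matrices, that is, $E_{ii}$ or $(E_{ii'}+E_{i'i})/\sqrt2$. Define $\mathcal J$, $b_v$ and $B_v$ in the same way for the columns.

For vectors $f=(f_u)$ and $g=(g_v)$, write $F_k=n^{-1}\sum_uf_u^k$ and $G_k=n^{-1}\sum_vg_v^k$. Consider the system
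$$
f_u=\frac{x_0a_u}{1-x_0a_uG_1},\qquad g_v=\frac{x_0b_v}{1-x_0b_vF_1},\qquad F_2G_2=1. \tag{4}
$$

**Lemma 1.** *System (4) has exactly one solution with $x_0$ and all $f_u,g_v$ positive. If $p\asymp q$ and the condition numbers of $\Sigma_U,\Sigma_V$ tend to one, then $x_0G_1\max_u a_u$ and $x_0F_1\max_v b_v$ stay bounded away from one.*

**Condition 1.** Model (3) holds and $p\to\infty$. For some constant $c_0>0$:

1. The ratio $p/q$ and all eigenvalues of $\Sigma_U,\Sigma_V$ lie in $[c_0,1/c_0]$.
2. Both $x_0G_1\max_u a_u$ and $x_0F_1\max_v b_v$ are at most $1-c_0$.

The second part is an edge regularity condition of the kind used by El Karoui (2007). It excludes outliers caused by spikes in the factors.

Define the diagonal matrices $D_f=\sum_uf_uA_u^2$ and $D_g=\sum_vg_vB_v^2$, and the polynomials
$$
\Psi_u(f,g)=\frac4{n^2}\operatorname{tr}(A_u^2D_f)\operatorname{tr}(D_g^2),\qquad
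\tilde\Psi_v(f,g)=\frac4{n^2}\operatorname{tr}(B_v^2D_g)\operatorname{tr}(D_f^2).
$$
At the solution of (4), let
$$
\lambda=F_1G_2^{1/2}+G_1F_2^{1/2},\qquad \nu=F_3G_2^{3/2}+G_3F_2^{3/2},
$$
$$
\theta=\frac{G_2^{1/2}}n\sum_uf_u^2\Psi_u+\frac{F_2^{1/2}}n\sum_vg_v^2\tilde\Psi_v.
$$
The centering and scale are
$$
L=\frac1{x_0^2}\Big(1+\frac{\theta}{\lambda T}\Big),\qquad \gamma=\frac1\lambda\Big(\frac{\nu}{n^2}\Big)^{1/3}. \tag{5}
$$
Under Condition 1 we have $f_u\asymp g_v\asymp x_0$, so $F_2G_2=1$ forces $x_0\asymp1$. Hence $\lambda,\nu,\theta,L\asymp1$ and $\gamma\asymp p^{-4/3}$.

### 3.2. Limit theorems

**Theorem 1 (Tracy–Widom law).** *Under Condition 1, suppose that $T/p^{2/3}\to\infty$. Then, for every fixed $m$,*
$$
\left(\frac1\gamma\Big\{\frac{T\hat\sigma_{j+1}^2}{pq\,L}-1\Big\}\right)_{j=1}^m\longrightarrow(\chi_j)_{j=1}^m\quad\text{in distribution.}
$$

**Theorem 2 (Sharpness).** *Suppose that (3) holds, $p\asymp q\to\infty$ and $\liminf T/p^{2/3}<\infty$. There are no deterministic sequences $L'>0$ and $\gamma'\asymp p^{-4/3}$ for which $(\hat\sigma_2^2/L'-1)/\gamma'$ converges in distribution to $\chi_1$.*

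The correction $\theta/(\lambda T)$ in (5) can be omitted only when $T\gg p^{4/3}$. For $T\asymp p$, it moves the edge by order $p^{1/3}$ on the Tracy–Widom scale.

## 4. Sizes and powers of the testing procedure

### 4.1. Calculating $L$ and $\gamma$

**Corollary 1 (Identity factors).** *Let $\Sigma_U=I_p$, $\Sigma_V=I_q$, $p\asymp q\to\infty$ and $T/p^{2/3}\to\infty$. With $p_2=p(p+1)/2$ and $q_2=q(q+1)/2$,*
$$
\frac{T\hat\sigma_2^2/2-(1+2/T)(\sqrt{p_2}+\sqrt{q_2})^2}{(\sqrt{p_2}+\sqrt{q_2})(p_2^{-1/2}+q_2^{-1/2})^{1/3}}\longrightarrow\chi_1\quad\text{in distribution.}
$$

### 4.2. Sizes and powers

In the next two theorems, $p\asymp q\to\infty$ and $T/p^{2/3}\to\infty$.

**Theorem 3 (Null hypothesis).** *Under (3), the rejection probability of Algorithm 1 tends to $\alpha$, uniformly over all positive definite $\Sigma_U$ and $\Sigma_V$.*

**Theorem 4 (Alternative hypothesis).** *Suppose that the observations entering Step 2 are independent and centered Gaussian with covariance matrix $\Sigma$. If $\mathcal R(\Sigma)$ has rank $j\in\{2,\dots,m\}$ and*
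$$
\frac{T^{1/2}\sigma_j\{\mathcal R(\Sigma)\}}{p\,\|\Sigma\|}\to\infty,
$$
*then the rejection probability tends to one.*

Here $\sigma_j(\cdot)$ is the $j$th largest singular value. When Step 1 is used, Theorem 4 applies conditionally on the pilot sample, with $\Sigma$ the transformed covariance matrix. The transformation does not change the rank of the rearrangement.

## 5. Discussion

Theorem 1 extends to the separable temporal dependence mentioned by Yu, Xie and Zhou (2021). There $\hat R$ has the law of $T^{-1}\sum_tc_tY_t\otimes Y_t$, where the $c_t$ are the eigenvalues of the temporal covariance matrix. Suppose these are bounded above and below, and normalized by $T^{-1}\sum_t c_t^2=1$. The only change in (7) below is a factor $T^{-1}\sum_tc_t^k$ for each block of length $k$. The proof then gives the same conclusion, with $\theta$ multiplied by $T^{-1}\sum_tc_t^4$.

Our results require Gaussian data and comparable $p$ and $q$. We also do not identify the limit when $T=O(p^{2/3})$. By analogy with Huang et al. (2020), we expect an independent sum of Tracy–Widom and Gaussian variables at the threshold, and a Gaussian limit below it.

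## Supplementary material

### A. Outline of the proof

Sections A–F assume the hypotheses of Theorem 1. Put
$$
K=p^{4/3},\qquad \tau=1/T,\qquad \eta=K^{1/2}/T\to0 .
$$
Constants $c,C$ may depend on $c_0$ and on the fixed numbers $s,C_0$ introduced below.

By orthogonal invariance, we may take $\Sigma_U,\Sigma_V$ diagonal. Let $Z=\{T/(pq)\}^{1/2}(\hat R-\mathbb E\hat R)$. It maps symmetric matrices to symmetric ones and antisymmetric matrices to antisymmetric ones, so $Z=Z_+\oplus Z_-$. Let $e_U,e_V$ be the unit vectors representing $\Sigma_U/\|\Sigma_U\|_F$ and $\Sigma_V/\|\Sigma_V\|_F$. Then
$$
\{T/(pq)\}^{1/2}\hat R=(Z_++\mu e_Ue_V')\oplus Z_-,\qquad \mu\asymp T^{1/2}. \tag{6}
$$
In the bases $(A_u)$ and $(B_v)$,
$$
(Z_+)_{uv}=(a_ub_v)^{1/2}\Xi_{uv},\qquad
\Xi_{uv}=(Tpq)^{-1/2}\sum_t\{\operatorname{tr}(A_uX_tB_vX_t')-\operatorname{tr}A_u\operatorname{tr}B_v\}.
$$
For the nonzero singular values of $Z_+$, put $\vartheta_i=\gamma^{-1}\log\{\sigma_i^2(Z_+)/L\}$.

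**Proposition 1.**

*(a) For every $s\ge1$, the function $\Phi_p(t)=\mathbb E\prod_{j=1}^s\sum_ie^{t_j\vartheta_i}$ converges on $(0,\infty)^s$ to a finite limit that does not depend on the sequence of parameters. The limit is the same if $\Xi$ is replaced by a matrix of independent $N(0,1/n)$ entries and $1/T$ is replaced by zero in (5).*

*(b) We have $\sum_{K\le k\le2K}\mathbb E\,e_U'(Z_+Z_+'/L)^ke_U=O(K^{-1/2})$. The same holds for $e_V$ and $Z_+'Z_+$.*

*(c) For some $c>0$, we have $\sum_{K\le k\le2K}\mathbb E\operatorname{tr}(e^{2c/p}Z_-Z_-'/L)^k=O(K^{3/2})$.*

Part (a) identifies the edge of $Z_+$, part (b) removes the mean in (6), and part (c) shows that $Z_-$ does not reach the edge. Section B expands the moments into diagrams. Section C reduces each diagram to a skeleton, and Section D bounds the sum over skeletons. Section E proves Proposition 1, and Sections F and G deduce the stated results.

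### B. Diagram expansion

Fix $s$ and integers $k_1,\dots,k_s\ge0$, and expand $\prod_j\operatorname{tr}(Z_+Z_+')^{k_j}$. Draw the $j$th trace as a circle, called a *face*, with *positions* $1,\dots,2k_j$, one for each factor.

The gaps between neighbouring positions are *corners*. They alternate between row corners, labelled by $u\in\mathcal I$, and column corners, labelled by $v\in\mathcal J$. Position $i$ touches one corner of each kind, with labels $u(i)$ and $v(i)$. The row corner between positions $2k_j$ and $1$ is the *root*. A face with $k_j=0$ is *empty*: it consists of its root alone and contributes the factor $|\mathcal I|$.

A *diagram* $\pi$ is a permutation without fixed points of all $\ell=2\sum_j k_j$ positions. We call its cycles *blocks*.

For a standard Gaussian vector $y$ and symmetric matrices $Q_1,\dots,Q_k$, the joint cumulant of the variables $y'Q_iy$ is $2^{k-1}$ times the sum of $\operatorname{tr}\prod_i Q_i$ over the $(k-1)!$ cyclic orders. Taking $Q_i=B_{v(i)}\otimes A_{u(i)}$, the moment–cumulant formula gives $\mathbb E\prod_j\operatorname{tr}(Z_+Z_+')^{k_j}=\sum_\pi w(\pi)$. Apart from the factors of empty faces,
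$$
w(\pi)=\sum_{\text{labels}}\ \prod_{\text{row corners}}a_u\prod_{\text{column corners}}b_v\ \prod_{\text{blocks }\beta}\frac{2^{|\beta|-1}\operatorname{tr}\big(\prod_{i\in\beta}A_{u(i)}\big)\operatorname{tr}\big(\prod_{i\in\beta}B_{v(i)}\big)}{T^{|\beta|/2-1}(pq)^{|\beta|/2}}. \tag{7}
$$
Matrix products follow the cyclic order of the block. Every term in (7) is nonnegative.

A block is *light* if it has length two and *heavy* otherwise. A light block contributes $1/n$ if its two positions have the same labels, and zero otherwise. Put $d=\sum_\beta(|\beta|/2-1)$.

The *row graph* has the blocks as vertices and the row corners as edges. The half-edges at a vertex are cyclically ordered by the block. The *column graph* is defined likewise. We call the connected components of these two graphs *nodes*. An empty face counts as a node with no vertices or edges.

The identity
$$
\sum_u(A_u)_{ij}(A_u)_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
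$$
replaces each edge by an untwisted or a twisted band, each with weight $1/2$. When all $a_u=b_v=1$, summing over indices gives a factor $p$ or $q$ for each boundary circle.

Consider a node with $n_0$ vertices and $n_1$ edges. By Euler's formula, its largest number of boundary circles over all twistings is $n_1-n_0+2-\mathrm{eg}$, where $\mathrm{eg}\ge0$ is its least Euler genus. A node without heavy blocks has $\mathrm{eg}=0$. Let $N$ be the number of nodes and $|\pi|$ the number of blocks. Define $\Delta$ as $\ell$ minus the largest total number of boundary circles, so that
$$
\Delta=2(|\pi|-N)+\sum_{\text{nodes}}\mathrm{eg}. \tag{8}
$$
If all corner weights are bounded by a constant, nonnegativity gives
$$
w(\pi)\le C^{\ell+1}p^{-\Delta}T^{-d}. \tag{9}
$$
For $p=q$ and identity factors, we also have $w(\pi)\ge2^{-\ell-s}p^{-\Delta}T^{-d}$.

Finally, let $\mathcal G$ be the bipartite multigraph on the nodes in which each block is an edge, joining its row node to its column node. Each face lies in a single component of $\mathcal G$, and each component contains a root. Thus $\mathcal G$ has at most $s$ components, and $-2s\le\Delta\le\ell$.

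**Lemma 2.** *The number of diagrams with $s$ faces, $\ell\ge2$ positions and given $\Delta,d$ is at most $C^\ell\ell^{\min(\Delta,\ \Delta/2+d)}$.*

*Proof.* There are at most $(\ell+1)^s$ choices of face lengths, so fix one. We evaluate (7) with identity factors at auxiliary values of $p=q$ and $T$. The lower bound on $w(\pi)$ shows that the number in question is at most
$$
2^{\ell+s}p^{\Delta+2s}T^d\,\mathbb E\|Z_+\|^\ell .
$$

First take $p=\ell$ and $T=1$. Then $\|Z_+\|\le\|X_1\|^2/\ell+1$, so $\mathbb E\|Z_+\|^\ell\le C^\ell$. This gives the exponent $\Delta$.

Next take $p=\lceil\ell^{1/2}\rceil$ and $T=p^2$. For symmetric $A,B$ of unit Frobenius norm, the squared eigenvalues of $B\otimes A$ sum to one. Bernstein's inequality therefore gives
$$
P(|\langle A,Z_+B\rangle|>y)\le2\exp\{-cp^2\min(y,y^2)\}.
$$
A union bound over two $1/4$-nets, each of size at most $9^{p^2}$, yields $P(\|Z_+\|>y)\le e^{-cp^2y}$ for $y\ge C$. Since $\ell\le p^2$, we again have $\mathbb E\|Z_+\|^\ell\le C^\ell$. This gives the exponent $\Delta/2+d$. ∎

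### C. Reduction to skeletons

#### C.1. Removing leaves

A *leaf* is a block of the form $(i,i+1)$, $(i,i+1,i+2,i+3)$ or $(i+3,i+2,i+1,i)$ within one face. Its positions may not wrap around the root.

Deleting a leaf gives a smaller diagram, in which every other leaf remains a leaf. Repeated deletion therefore ends in a unique diagram without leaves, called the *core*. The diagrams with a given core arise by inserting reducible words into its gaps, where a word is *reducible* if it can be deleted completely. There is one gap at each corner, except that the root of a nonempty face has one gap on each side.

Attach a further factor $x$ to each corner weight. Let $\mathsf f_u(x)$ be the total weight of a row corner labelled $u$ with all reducible insertions. Define $\mathsf g_v(x)$ likewise for a column corner.

In a nonempty reducible word, the block through the first position has length two or four. It separates the rest of the word into reducible words. Suppose the row labels at the two ends of this block are $u$ and $u'$. A light block contributes $\delta_{uu'}n^{-1}\sum_v\mathsf g_v$. The two blocks of length four together contribute
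$$
\frac{16}{T(pq)^2}\operatorname{tr}(A_uD_{\mathsf f}A_{u'})\operatorname{tr}(D_{\mathsf g}^2)=\delta_{uu'}\,\tau\Psi_u(\mathsf f,\mathsf g).
$$
By induction on length, insertions preserve the label of the corner, and
$$
\begin{aligned}
\mathsf f_u&=xa_u\big[1+\{\zeta+\tau\Psi_u(\mathsf f,\mathsf g)\}\mathsf f_u\big],&\qquad \zeta&=n^{-1}\textstyle\sum_v\mathsf g_v,\\
\mathsf g_v&=xb_v\big[1+\{\xi+\tau\tilde\Psi_v(\mathsf f,\mathsf g)\}\mathsf g_v\big],&\qquad \xi&=n^{-1}\textstyle\sum_u\mathsf f_u .
\end{aligned} \tag{10}
$$

Define
$$
\rho(x,x')=n^{-2}\sum_u\mathsf f_u(x)\mathsf f_u(x')\sum_v\mathsf g_v(x)\mathsf g_v(x'),
$$
and put $x_\epsilon=(e^{-\epsilon}/L)^{1/2}$ and $h_\epsilon=(\lambda\epsilon/\nu)^{1/2}$.

**Lemma 3.** *There is $\epsilon_0>0$ with the following property. For any fixed $z>0$ and all large $p$, uniformly over $\epsilon,\epsilon'\in[z/K,\epsilon_0]$, the series converge at $x_\epsilon$ and*
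$$
\mathsf f_u(x_\epsilon)=f_u-f_u^2G_2^{1/2}h_\epsilon+O(\epsilon+\tau),\qquad
\mathsf g_v(x_\epsilon)=g_v-g_v^2F_2^{1/2}h_\epsilon+O(\epsilon+\tau),
$$
$$
1-\rho(x_\epsilon,x_{\epsilon'})=\nu(h_\epsilon+h_{\epsilon'})+O(\epsilon+\epsilon'+\tau).
$$

*Proof.* In (10), replace $\zeta$ by a free variable $y$ and drop its defining equation. The remaining equations determine $\mathsf f_u,\mathsf g_v$ as power series in $(x,y,\tau)$ with nonnegative coefficients. Put $\phi(x,y,\tau)=n^{-1}\sum_v\mathsf g_v$. By monotone iteration from zero, the sum of the original series $\zeta(x)$ is the least nonnegative solution of $y=\phi(x,y,\tau)$.

We first bound these series. Take $x=(1+\delta)x_0$ and $y=(1+\delta)G_1$, and put
$$
\bar f_u=\frac{xa_u}{1-xa_u(y+\delta)},\qquad
\bar g_v=\frac{xb_v}{1-xb_v(n^{-1}\sum_u\bar f_u+\delta)}.
$$
By Condition 1, these are positive and bounded for a small constant $\delta$. Then $\Psi_u(\bar f,\bar g)$ and $\tilde\Psi_v(\bar f,\bar g)$ are at most $C$. For $\tau=\delta/C$, the right sides of (10) at $(\bar f,\bar g)$ are therefore at most $(\bar f,\bar g)$, so the iteration stays below this pair. Since the coefficients are nonnegative, all derivatives of fixed order are uniformly bounded in a fixed neighbourhood of $(x_0,G_1,0)$.

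At $(x_0,G_1,0)$ the series equal $f_u,g_v$. Differentiating and using $F_2G_2=1$ gives
$$
\partial_y\mathsf f_u=f_u^2,\qquad \partial_y\mathsf g_v=F_2g_v^2,
$$
$$
\phi=G_1,\quad\phi_y=1,\quad\phi_{yy}=2\nu G_2^{-1/2},\quad x_0\phi_x=2\lambda G_2^{1/2},\quad\phi_\tau=\theta G_2^{1/2}.
$$
By (5), $\log(x_\epsilon/x_0)=-\epsilon/2-\theta\tau/(2\lambda)+O(\tau^2)$. Hence, at $y=G_1-G_2^{1/2}h$, the first-order terms in $\tau$ cancel and
$$
\phi(x_\epsilon,y,\tau)-y=G_2^{1/2}(\nu h^2-\lambda\epsilon)+O\{|h|^3+|h|(\epsilon+\tau)+\epsilon^2+\tau^2\}.
$$
We have $\tau=o(\epsilon^{1/2})$ because $\eta\to0$. For a large constant $C$ and small $\epsilon_0$, the last expression is positive at $h=h_\epsilon+C(\epsilon+\tau)$ and negative at $h=h_\epsilon-C(\epsilon+\tau)$. Since $\phi$ is convex in $y$, the least fixed point lies between the two corresponding values of $y$. Taylor's formula gives the expansions of $\mathsf f_u$ and $\mathsf g_v$, and substituting these gives the expansion of $\rho$. ∎

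The series are increasing in $x$. After decreasing $\epsilon_0$ if necessary, Lemma 3 thus implies that, for $1/K\le\epsilon\le C$,
$$
\mathsf f_u(x_\epsilon),\ \mathsf g_v(x_\epsilon)\le C,\qquad 1-\rho(x_\epsilon,x_\epsilon)\ge c\,\epsilon^{1/2}. \tag{11}
$$

#### C.2. Shortening ribbons

Call a node *plain* if it contains exactly two blocks, both light, and no root. A *ribbon* is a maximal path of light edges of $\mathcal G$ whose interior nodes are plain. Every component of $\mathcal G$ has a root, so each light edge belongs to a unique ribbon, and the ends of a ribbon are not plain.

A ribbon consists of two runs of consecutive positions, paired with each other in order. Shorten each ribbon of a core by two edges at a time, until it has one or two edges. This creates no leaves. We call the result the *skeleton*.

Conversely, each core arises uniquely by lengthening the ribbons of its skeleton. One lengthening step adds two light blocks, one plain row node and one plain column node. If the ribbon runs along faces $j$ and $l$, this multiplies the weight, including all insertions, by $\rho(x_j,x_l)$.

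For a skeleton $\mathfrak s$, let $\mathcal F_{\mathfrak s}=\sum_\pi w(\pi)\prod_jx_j^{2k_j}$, where the sum is over all diagrams with skeleton $\mathfrak s$. We have shown that
$$
\mathcal F_{\mathfrak s}(x_1,\dots,x_s)=\tilde w(\mathfrak s)\prod_{\text{ribbons}}\{1-\rho(x_j,x_l)\}^{-1}. \tag{12}
$$
Here $\tilde w$ is (7) with the following corner weights on face $j$:

- an ordinary corner has weight $\mathsf f_u(x_j)$ or $\mathsf g_v(x_j)$;
- the root of a nonempty face has weight $\mathsf f_u(x_j)^2/(x_ja_u)$;
- an empty face contributes $\sum_u\mathsf f_u(x_j)/(x_ja_u)$.

### D. Summing over skeletons

From now on, $\ell,d,\Delta$ refer to a skeleton. Let $r$ be its number of ribbons, and let $s_0$ be the number of components of $\mathcal G$ without light edges. Define
$$
\omega=\tfrac32\Delta+d+2s+s_0-r .
$$

**Lemma 4.** *Every skeleton has $\omega\ge0$. Moreover, $\omega=d=0$ holds exactly when there are no heavy blocks, the roots lie in distinct nodes of degree at most one, and all other non-plain nodes have degree three.*

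*Proof.* Call the components of the graph formed by the non-plain nodes and the heavy edges *clusters*. For a cluster $\mathcal C$, let $D$ be the number of ribbon ends attached to it. Let $d_{\mathcal C}$ be its share of $d$, and $\mathrm{eg}_{\mathcal C}$ the sum of $\mathrm{eg}$ over its nodes. Let $\mathrm{cyc}_{\mathcal C}\ge0$ be its number of edges, minus its number of nodes, plus one.

Each ribbon has one more edge than it has plain nodes, so $|\pi|-N=r+\sum_{\mathcal C}(\mathrm{cyc}_{\mathcal C}-1)$. Also $\sum_{\mathcal C}D=2r$. Hence (8) gives
$$
\omega=2s+s_0+\sum_{\mathcal C}\kappa_{\mathcal C},\qquad
\kappa_{\mathcal C}=D-3+d_{\mathcal C}+3\,\mathrm{cyc}_{\mathcal C}+\tfrac32\mathrm{eg}_{\mathcal C}. \tag{13}
$$

We need a parity observation. Each node is itself a graph, so it contains an even number of blocks of odd length. Summing over the row nodes of a cluster shows that $d_{\mathcal C}$ is an integer. Moreover, the odd blocks form a subgraph of $\mathcal G$ in which all degrees are even. Therefore
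$$
\text{a cluster containing a block of odd length has }\mathrm{cyc}_{\mathcal C}\ge1. \tag{14}
$$

At most $s$ clusters contain roots. Exactly $s_0$ of these have $D=0$, and they satisfy $\kappa_{\mathcal C}\ge-3$. The others satisfy $\kappa_{\mathcal C}\ge-2$. It remains to show that $\kappa_{\mathcal C}\ge0$ for a cluster without roots. Such a cluster has $D\ge1$.

If the cluster has no heavy edge, it is a single node. Degree one would give a leaf, and degree two would make it plain. Hence $D\ge3$.

If the cluster has a heavy edge, then $d_{\mathcal C}\ge1$. So $\kappa_{\mathcal C}<0$ would force $D=d_{\mathcal C}=1$ and $\mathrm{cyc}_{\mathcal C}=\mathrm{eg}_{\mathcal C}=0$. By (14), the cluster then has a single heavy block $\beta$, of length four.

The row node and the column node of $\beta$ each consist of two loops at $\beta$. Exactly one of these four loops is subdivided by a light block. Since $\mathrm{eg}_{\mathcal C}=0$, the two loops of a node do not interlace, so each loop joins neighbours in the cyclic order of $\beta$. There are two cases.

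- The row loops and column loops pair the four positions in the same way. Then some pair is joined directly by both a row corner and a column corner. This pair is a whole face, so the cluster contains a root.
- The two pairings differ. Then the three undivided loops are corners linking the four positions consecutively, in the order of $\beta$ or its reverse. None is a root, so $\beta$ is a leaf.

Both cases are impossible, and hence $\omega\ge0$. When $d=0$, every cluster is a single node with $\kappa_{\mathcal C}=D-3$. The description of equality follows from (13). ∎

Call a skeleton *principal* if $\omega=d=0$. Fix $C_0\ge2$. Let $M(\mathfrak s)$ be the sum of $L^{-\sum_jk_j}w(\pi)$ over all diagrams with skeleton $\mathfrak s$ and with every $k_j\in[K/C_0,C_0K]$. Measure the size of a skeleton by
$$
W=\tfrac32\Delta+d+3s+1\in\tfrac12\mathbb Z .
$$
Then $W\ge1$, and $d,r,\omega\le W$. Each ribbon uses at most four positions, and the heavy blocks use at most $6d$. Thus $\ell\le10W$, and only finitely many skeletons have a given $W$.

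**Lemma 5.** *For all large $p$,*
$$
K^{-s}M(\mathfrak s)\le K^{-\min(\omega,3)/2}\,C^WW^{-W/2}\eta^d. \tag{15}
$$
*For each constant $C$, there is $\eta_0>0$ such that $\sum_{\mathfrak s}C^WW^{-W/2}\eta_0^d<\infty$.*

*Proof.* If $M(\mathfrak s)\ne0$, then $\ell\le2sC_0K$, and so $W\le CK$.

Select one face in each of the $s_0$ components without light edges. On every unselected face, put $x_j=x_{W/K}$. This multiplies a term of $M(\mathfrak s)$ by $e^{-k_jW/K}\ge e^{-C_0W}$.

In each selected variable, take the difference of (12) between $x_{1/K}$ and $x_{2/K}$. This multiplies a term by $e^{-k_j/K}-e^{-2k_j/K}$, which is always nonnegative and is at least $c$ in the relevant range. No ribbon runs along a selected face. For fixed labels, its variable therefore enters only through a product of at most $\ell+2$ bounded factors. By Lemma 3, the difference of this product is at most $C^{\ell+1}K^{-1/2}$.

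Now (9), (11) and (12) give
$$
M(\mathfrak s)\le C^W(K/W)^{r/2}K^{-s_0/2}p^{-\Delta}T^{-d}.
$$
Substitute $r=W-s-1+s_0-\omega$ and $p^{-\Delta}T^{-d}=K^{-(W-3s-1)/2}\eta^d$. We obtain
$$
K^{-s}M(\mathfrak s)\le C^WW^{-W/2}\eta^d(W/K)^{\omega/2}.
$$
Since $\omega\le W\le CK$, this proves (15).

For the second claim, note that
$$
\min(\Delta,\ \Delta/2+d)\le\min(W/2,\ W/3+2d/3),
$$
where the bound $W/2$ comes from averaging the two arguments on the left. By Lemma 2 and $\ell\le10W$, at most $C^WW^{\min(W/2,\,W/3+2d/3)}$ skeletons have given $W$ and $d$. For a given $W$, those with $d\le W/8$ thus contribute at most $C^WW^{-W/12}$ to the sum. Those with $d>W/8$ contribute at most $C^W\eta_0^{W/8}$. Both bounds are summable when $\eta_0$ is small. ∎

### E. Proof of Proposition 1

#### E.1. Part (a)

At $t=\gamma k$ with $k\in\mathbb N^s$, we have $\Phi_p(t)=\mathbb E\prod_j\operatorname{tr}(Z_+Z_+'/L)^{k_j}$. We first show that the measures
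$$
\gamma^s\sum_k\Phi_p(\gamma k)\,\delta_{\gamma k} \tag{16}
$$
converge vaguely on $(0,\infty)^s$ to a universal limit.

Split (16) according to the skeleton. Since $\gamma\asymp1/K$, Lemma 5 permits dominated convergence on compact sets. It also shows that non-principal skeletons contribute nothing in the limit.

A principal skeleton without empty faces is a gluing of $s$ polygons along pairs of sides, with row ends matched to row ends. It is thus a two-coloured map on a possibly disconnected and non-orientable surface, with a root and a direction in each labelled face. Erasing the plain nodes and the colours gives its *shape*.

Conversely, take a shape, colour its root vertices "row", and colour its cubic vertices arbitrarily. Subdividing every edge whose ends have the same colour gives a principal skeleton. Each principal skeleton of that shape arises exactly once in this way.

Evaluate (12) at $x_j=x_{\gamma z_j}$, with fixed $z_j>0$. By Lemma 3 and (5),
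$$
n\{1-\rho(x_j,x_l)\}\sim(n\nu)^{2/3}(\sqrt{z_j}+\sqrt{z_l}).
$$
A ribbon with one edge contributes the reciprocal of this quantity. A ribbon with two edges contributes, asymptotically, an additional factor $G_2$ if its ends are row nodes and $F_2$ if they are column nodes. Since $F_2G_2=1$, we may instead assign $G_2^{1/2}$ to every row end and $F_2^{1/2}$ to every column end.

After summing over its two colours, a cubic vertex then contributes asymptotically
$$
nF_3G_2^{3/2}+nG_3F_2^{3/2}=n\nu .
$$
By (4), a root vertex contributes asymptotically
$$
G_2^{1/2}\sum_u\frac{f_u^2}{x_0a_u}=nG_2^{1/2}(F_1+G_1F_2)=n\lambda. \tag{17}
$$
There are $(2r-s)/3$ cubic vertices, and $n\lambda(n\nu)^{-1/3}=1/\gamma$. Hence, summing over the skeletons of one shape,
$$
\gamma^s\sum_{\mathfrak s}\mathcal F_{\mathfrak s}\longrightarrow\prod_{\text{edges of the shape}}(\sqrt{z_j}+\sqrt{z_l})^{-1}.
$$
The left side is the Laplace transform of the corresponding part of (16). By the continuity theorem, this part converges vaguely to a measure that depends only on the shape.

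An empty face contributes a separate factor $\mathcal F_0(z)=\sum_u\mathsf f_u(x_{\gamma z})/(x_{\gamma z}a_u)$. We have $\gamma n\lambda h_{\gamma z}=\sqrt z$ and $\gamma n(\gamma+\tau)\to0$. Lemma 3 and (17) therefore give
$$
\gamma\{\mathcal F_0(z)-\mathcal F_0(z+1)\}\longrightarrow\sqrt{z+1}-\sqrt z .
$$
This is the Laplace transform of the corresponding measure multiplied by $1-e^{-t}$. That measure thus also has a universal vague limit on $(0,\infty)$. This proves the convergence of (16).

Each $\Phi_p$ is nonnegative and convex. Its value at a lattice point is at most its average over any lattice cube centered there. The convergence of (16) therefore makes the $\Phi_p$ locally uniformly bounded, and hence locally uniformly Lipschitz. Every subsequential limit is a continuous density of the limit of (16). This proves the convergence of $\Phi_p$.

If $\Xi$ has independent $N(0,1/n)$ entries, then (7) holds with light blocks only. The same argument applies with $\tau=0$, and the principal skeletons are unchanged. ∎

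#### E.2. Part (b)

Take $s=1$. The diagrams and skeletons are the same as before, and only the root weight changes. The two sides of the root now carry separate labels $u,u'$, with an additional factor $(e_U)_u(e_U)_{u'}$.

This factor is at most $C/p$, and it vanishes unless both labels are diagonal. The $A_u$ with diagonal labels sum to $I_p$. So (9) holds with $\Delta$ replaced by the exponent $\Delta'$ obtained by deleting the root edge from the row graph and including one factor $1/p$. For the empty skeleton, $\Delta'=0=\Delta+2$.

Deleting an edge changes the number of boundary circles by at most one. Hence $\Delta'\ge\Delta$. Put $\omega'=\omega+\frac32(\Delta'-\Delta)$. This is (13) with the value $\mathrm{eg}$ of the root node replaced by $\mathrm{eg}'=\mathrm{eg}+\Delta'-\Delta$. We distinguish two cases.

- The root edge is not a bridge of the row graph, or the skeleton is empty. In the first situation the node stays connected, so it has at most $(n_1-1)-n_0+2$ boundary circles. With the factor $1/p$, this gives $\mathrm{eg}'\ge2$. The empty skeleton has $\mathrm{eg}'=2$.
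- The root edge is a bridge. Then the degrees on either side of it have an odd sum, so the root node contains a block of odd length. By (14), the root cluster has $\mathrm{cyc}_{\mathcal C}\ge1$.

In both cases, the root cluster exceeds the lower bound used in Lemma 4 by at least three. Thus $\omega'\ge3$.

The right side of (15) is multiplied by $p^{\Delta-\Delta'}=K^{-(\omega'-\omega)/2}$, so it becomes at most $K^{-3/2}C^WW^{-W/2}\eta^d$. Summing over skeletons proves the bound for $e_U$. Transposing the data proves it for $e_V$. ∎

#### E.3. Part (c)

Use the bases $(E_{ii'}-E_{i'i})/\sqrt2$ of antisymmetric matrices. The Kronecker product of two antisymmetric matrices is symmetric, so (7) still holds.

In light blocks and leaves, the signs cancel in pairs. Hence (10) and (12) hold with the diagonal labels omitted. We mark the resulting series, which again have nonnegative coefficients, by a superscript minus. In absolute value, the entries of the new bases equal those of the corresponding symmetric matrices. So (9) bounds the sum of the absolute values of the terms of a skeleton.

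In the notation of Lemma 3, $\mathsf f_u^-\le\mathsf f_u$ and $\mathsf g_v^-\le\mathsf g_v$ as series in $(x,y,\tau)$. The sum defining $\phi^-$ omits $q$ terms, each at least $c/n$. Thus $\phi^-\le\phi-c_1/p$ near $(x_0,G_1,0)$, for some $c_1>0$. Since $\phi_x$ is bounded, a small $c>0$ gives
$$
\phi^-\{e^{c/p}x_\epsilon,\zeta(x_\epsilon),\tau\}\le\zeta(x_\epsilon)\qquad(1/K\le\epsilon\le\epsilon_0).
$$
It follows that $\zeta^-(e^{c/p}x_\epsilon)\le\zeta(x_\epsilon)$. Hence $\mathsf f_u^-(e^{c/p}x_\epsilon)\le\mathsf f_u(x_\epsilon)+O(1/p)$, and likewise for $\mathsf g_v^-$.

As $1/p=o(K^{-1/2})$, the bounds (11) hold for the new series at $e^{c/p}x_\epsilon$. Repeat the proof of Lemma 5 with $s=1$, without taking differences. This loses at most a factor $K^{1/2}$ and proves (c). ∎

### F. Proof of Theorem 1

We use the following facts from Soshnikov (2002, Theorem 1 and its proof). Let $X$ be a $k\times k$ matrix of independent standard Gaussian entries. The largest eigenvalues of $XX'$, centered by $4k$ and divided by $2^{4/3}k^{1/3}$, converge jointly to $(\chi_j)$. The process $\{\chi_j\}$ has correlation functions, and the joint law of its counts in half-lines is determined by their moments.

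**Step 1: the edge of $Z_+$.** This step follows Soshnikov (2002, Lemma 2). By Proposition 1(a), the $s$th moment measure of $\sum_i\delta_{\vartheta_i}$, multiplied by $e^{y_1+\cdots+y_s}$, converges weakly to a universal limit.

To identify the limit, take the model with independent Gaussian $\Xi$, identity factors and $p=q$. There $L=4p_2/n$ and $\gamma=(2p_2)^{-2/3}$, which is the normalization just quoted. In that model, the counts in half-lines converge in law, and all their moments are bounded by Proposition 1(a). The limiting moment measures are therefore those of $\{\chi_j\}$, whose marginals have no atoms.

It follows that, for $Z_+$ too, the joint moments of the counts in half-lines converge to those of $\{\chi_j\}$. Hence so do their laws, and
$$
(\vartheta_1,\dots,\vartheta_m)\longrightarrow(\chi_1,\dots,\chi_m)\quad\text{in distribution}. \tag{18}
$$

**Step 2: the mean.** By Proposition 1(b), some $k\in[K,2K]$ satisfies $\mathbb E\,e_U'(Z_+Z_+'/L)^ke_U=O(p^{-2})$. By (18), $e^{-\gamma k\vartheta_m}=O_P(1)$. So the first $m$ left singular vectors of $Z_+$ have inner products $O_P(1/p)$ with $e_U$. The same holds for the right singular vectors and $e_V$.

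Let $H=\begin{pmatrix}0&Z_+\\Z_+'&0\end{pmatrix}$, and define $\tilde H$ in the same way from $Z_++\mu e_Ue_V'$. Let $\Pi$ be the projection onto the span of $(e_U,0)$ and $(0,e_V)$, and put $e_+=(e_U,e_V)/\sqrt2$.

Fix $j\le m$ and write $\sigma=\sigma_j(Z_+)$. Let $\mathcal V$ be the span of the top $j$ eigenvectors of $H$. We have shown that $\|\Pi y\|\le\delta\|y\|$ on $\mathcal V$, with $\delta=O_P(1/p)$. Work on the event that $\delta\le1/2$ and $\|H\|\le C$, whose probability tends to one.

For $y\in\mathcal V$, put $y^\circ=y-\Pi y$. Since $(H-\sigma)y\in\mathcal V$ and $\langle y,(H-\sigma)y\rangle\ge0$,
$$
\langle y^\circ,(H-\sigma)y^\circ\rangle\ge-C\delta^2\|y\|^2,\qquad
|\langle e_+,(H-\sigma)y^\circ\rangle|\le C\delta\|y\|.
$$
The vectors $y^\circ+te_+$ form a space of dimension $j+1$. Because $\mu\to\infty$, the quadratic form of $\tilde H-\sigma$ at such a vector is at least
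$$
(\mu-C)t^2-C\delta|t|\,\|y\|-C\delta^2\|y\|^2\ge-C'\delta^2\|y^\circ+te_+\|^2 .
$$
The min–max principle and rank-one interlacing now give
$$
0\le\sigma_j(Z_+)-\sigma_{j+1}(Z_++\mu e_Ue_V')=O_P(p^{-2})=o_P(\gamma). \tag{19}
$$

**Step 3: the antisymmetric part.** By Proposition 1(c) and Markov's inequality,
$$
P(\|Z_-\|^2\ge Le^{-c/p})\le CK^{3/2}e^{-cK/p}\to0 .
$$
Since $\gamma=o(1/p)$, the first $m+1$ singular values in (6) come from the symmetric part with probability tending to one. Theorem 1 follows from (18) and (19). ∎

### G. Proofs of the remaining results

**Proof of Lemma 1.** Put $P=x_0G_1$ and $Q=x_0F_1$. Let $\varphi_u=Pa_u/(1-Pa_u)$ and $\psi_v=Qb_v/(1-Qb_v)$, so that $\varphi_u=G_1f_u$ and $\psi_v=F_1g_v$. System (4) reduces to
$$
\sum_u\varphi_u=\sum_v\psi_v,\qquad
\frac{\sum_u\varphi_u^2}{\sum_u\varphi_u}\cdot\frac{\sum_v\psi_v^2}{\sum_v\psi_v}=1,
$$
with $x_0$ recovered from $x_0^2=nPQ/\sum_u\varphi_u$.

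The first equation makes $Q$ an increasing continuous function of $P\in(0,1/\max_u a_u)$. We have $P\,\partial_P\varphi_u=\varphi_u+\varphi_u^2$, and similarly for $\psi_v$. By the Cauchy–Schwarz inequality, both ratios increase strictly along this curve, from $0$ to $\infty$. This proves existence and uniqueness.

The second equation implies $\min_u\varphi_u\cdot\min_v\psi_v\le1$. Suppose the condition numbers tend to one, and $P\max_u a_u\to1$ along a subsequence. Then $\min_u\varphi_u\to\infty$. The first equation forces $Q\max_v b_v\to1$, and hence $\min_v\psi_v\to\infty$. This is a contradiction. The argument for $Q$ is the same. ∎

**Proof of Theorem 2.** Let $S=\sum_t\|X_t\|_F^2$, which is chi-squared with $Tpq$ degrees of freedom. Since $\hat\sigma_2$ is homogeneous of degree two in the data, $\hat\sigma_2/S$ is independent of $S$.

If the stated convergence held, then $\log(\hat\sigma_2^2/L')/\gamma'$ would also converge to $\chi_1$. This variable is the sum of $2\log\{S/(Tpq)\}/\gamma'$ and an independent term. The first summand equals $v_p$ times an asymptotically standard normal variable, where
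$$
v_p=\{8/(Tpq)\}^{1/2}/\gamma'\asymp(p^{2/3}/T)^{1/2}.
$$
Pass to a subsequence along which $v_p\to v\in(0,\infty]$. If $v=\infty$, the sum is not tight. If $v<\infty$, the second summand is tight, so $\chi_1$ is the sum of a $N(0,v^2)$ variable and an independent variable. This gives $P(\chi_1\le-y)\ge ce^{-Cy^2}$ for large $y$. It contradicts the tail estimate $\log P(\chi_1\le-y)\sim-y^3/24$ of Ramírez et al. (2011). ∎

**Proof of Corollary 1.** Condition 1 holds by Lemma 1. The solution of (4) is
$$
f_u=f=(n/p_2)^{1/2},\qquad g_v=g=(n/q_2)^{1/2},\qquad x_0^{-1}=1/f+1/g.
$$
Thus $F_2=G_2=1$, $\lambda=1/f+1/g$ and $\nu=f+g$. Using $\sum_uA_u^2=(p+1)I_p/2$, we find $\theta=(p+1)(q+1)(f+g)/n$. Since $fg=1+O(1/p)$, this gives $\theta/\lambda=2+O(1/p)$. The resulting error $O\{1/(pT)\}$ in the centering is $o(\gamma)$, and Theorem 1 applies. ∎

**Proof of Theorem 3.** We use the matrix normal theorem of Franks et al. (2026), in the following form. Suppose $p\asymp q$ and the sample size $T_0$ is at least $C\log^2p$. With probability at least $1-e^{-cp}$, the maximum likelihood estimator satisfies
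$$
\|\log(\hat\Sigma_U^{-1/2}\Sigma_U\hat\Sigma_U^{-1/2})\|+\|\log(\hat\Sigma_V^{-1/2}\Sigma_V\hat\Sigma_V^{-1/2})\|\le CT_0^{-1/2}\log p .
$$
Here both pairs of factors are normalized by $(\det\Sigma_U)^{1/p}=(\det\Sigma_V)^{1/q}$, and the constants do not depend on the factors.

Take $T_0=\lceil p^{1/2}\rceil$, any sequence of factors, and any sequence of pilot samples in this event. Conditionally on the pilot sample, the transformed data follow (3) with factors converging to the identity in operator norm. Condition 1 holds by Lemma 1, and $(T-T_0)/p^{2/3}\to\infty$.

The vector $(\chi_1,\dots,\chi_{m+1})$ has a density. Theorem 1 and the continuous mapping theorem therefore give $\mathcal T\to\mathcal T_\infty$ in distribution, and the limit law is continuous. As the sequences were arbitrary, the rejection probability converges to $\alpha$ uniformly. ∎

**Proof of Theorem 4.** Add to each $\operatorname{Vec}(Y_t)$ an independent centered Gaussian vector with covariance $\|\Sigma\|I-\Sigma$. The new observations have covariance $\|\Sigma\|I$. Given the original data, the conditional expectation of their centered sample covariance matrix is the original centered sample covariance matrix.

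For identity factors, Proposition 1(a) and (c) imply $\mathbb E\|Z\|=O(1)$. Jensen's inequality thus gives
$$
\mathbb E\|\hat R-\mathcal R(\Sigma)\|\le C\|\Sigma\|\,pT^{-1/2}.
$$
By Weyl's inequality, $\hat\sigma_j/\hat\sigma_{j+1}\to\infty$ in probability. The theorem follows from $\mathcal T\ge\hat\sigma_j^2/\hat\sigma_{j+1}^2-1$. ∎
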